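\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\gnpa}{G_{n,p}^{\boldsymbol\alpha}}

\title{A short proof of the color profile theorems\\ for Hamilton cycles in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hamilton cycle color profile of an $r$-edge-colored graph lists the vectors $(m_1,\ldots,m_r)$ for which some Hamilton cycle consists of $m_1$ edges of the first color, then $m_2$ edges of the second, and so on. For a randomly colored $G_{n,p}$, Chakraborti, Frieze and Hasabnis found the threshold for the profile to contain every vector with entries of linear size, and the threshold for it to contain every vector. We give one short proof of both theorems, which also covers a family of thresholds interpolating between them.
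\end{abstract}

\section{Introduction}
Let $G$ be a graph on $n$ vertices with edge colors from $[r]=\set{1,\ldots,r}$, and let $\MM$ be the set of vectors $\mm=(m_1,\ldots,m_r)$ of nonnegative integers with sum $n$. The \emph{Hamilton cycle color profile} $hcp(G)$ consists of those $\mm\in\MM$ for which $G$ has a Hamilton cycle $P_1P_2\cdots P_r$, where the segment $P_i$ has $m_i$ edges, all of color $i$.

Fix positive reals $\alpha_1,\ldots,\alpha_r$ with sum one, and let $\alpha_{\min}$ be the smallest. We obtain $\gnpa$ from $G_{n,p}$ by coloring the edges independently, using color $i$ with probability $\alpha_i$.

Work on randomly colored random graphs includes (i) rainbow Hamilton cycles \cite{FK,FL}; (ii) Hamilton cycles that follow a periodic pattern \cite{AF,EFK} or one prescribed sequence of colors \cite{FP}; (iii) color profiles of perfect matchings \cite{CH,FM}. The profile $hcp$ was introduced by Chakraborti, Frieze and Hasabnis \cite{CFH}, and our purpose is to give a simpler proof of their main theorem. Throughout, $\omega=\omega(n)$ is any function that tends to infinity.

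\begin{theorem}[\cite{CFH}]\label{th1}
Fix $r\ge2$, $\alpha_1,\ldots,\alpha_r$ and $\beta>0$. If $p\ge\frac{\log n+r\log\log n+\omega}{n}$, then w.h.p.\ $hcp(\gnpa)$ contains every $\mm\in\MM$ with $m_i\ge\beta n$ for all $i\in[r]$.
\end{theorem}

At this density the minimum degree is at least $r+1$, so every vertex has two edges of the same color. The second theorem of \cite{CFH} concerns the density at which every color class has minimum degree at least two.

\begin{theorem}[\cite{CFH}]\label{th2}
Fix $r\ge2$ and $\alpha_1,\ldots,\alpha_r$. If $p\ge\frac{\log n+\log\log n+\omega}{\alpha_{\min}n}$, then w.h.p.\ $hcp(\gnpa)=\MM$.
\end{theorem}

Both bounds on $p$ are shown to be sharp in \cite{CFH}. That paper also gives versions for digraphs, which we do not consider. Our argument yields the following common generalization of the two theorems. For $I\subseteq[r]$, put $\alpha_I=\sum_{i\in I}\alpha_i$.

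\begin{theorem}\label{th3}
Fix $r\ge2$, $\alpha_1,\ldots,\alpha_r$, $\beta>0$ and a nonempty set $I\subseteq[r]$. If $p\ge\frac{\log n+|I|\log\log n+\omega}{\alpha_In}$, then w.h.p.\ $hcp(\gnpa)$ contains every $\mm\in\MM$ with $m_i\ge\beta n$ for all $i\in I$.
\end{theorem}

From \cite{CFH} we keep the idea of covering the vertices of deficient degree by monochromatic paths of length two. We then make two changes. First, we measure degrees into $r$ small fixed sets, so these paths are chosen once, before $\mm$ is known. (A set of deficient vertices that does not depend on $\mm$ appears in \cite{CFH} as an auxiliary device.) Second, we prove a single lemma about the uncolored random graph, Lemma \ref{ham}, which finds a Hamilton cycle through prescribed pairs in \emph{every} vertex set of large enough minimum degree. Prescribing pairs both inserts the paths of length two and fixes the ends of each segment. We therefore need no restricted rotations, no stage that glues segments together, and no union bound over $\mm$. The only outside results we use are the Chernoff bounds and P\'osa's lemma \cite{Posa}.

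The tools behind Lemma \ref{ham} are known. Keeping a longest path while discarding random edges goes back to Fenner and Frieze \cite{FF}. The union bound over sparse graphs that miss all their boosters is in the style of Lee and Sudakov \cite{LS} and Krivelevich \cite{K}. Forcing an edge by subdividing it is folklore. Gishboliner, Krivelevich and Michaeli \cite{GKM} have related results on completing a path to a Hamilton cycle in $G_{n,p}$. Much deeper theorems on Hamilton cycles in expanders, with and without prescribed edges, appear in \cite{CCIW,DMMPS}; we do not use them.

\section{Preliminaries}
This section states the two lemmas on which everything rests. Section \ref{pth1} deduces Theorem \ref{th1} from them, Section \ref{pth23} deduces Theorems \ref{th2} and \ref{th3}, and Section \ref{struct} proves the lemmas.

We take $n$ to be large, and implicit constants may depend on all fixed parameters. We write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $V(M)$ for the union of a set $M$ of pairs. For a binomial random variable $\xi$ with mean $\mu$, and for $a>0$, we use the Chernoff bounds
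\begin{equation}\label{chernoff}
\Prob(\xi\le\mu/2)\le e^{-\mu/8},\qquad \Prob(\xi\ge a)\le(e\mu/a)^a.
\end{equation}

\begin{lemma}\label{ham}
Fix $\delta>0$ and let $p=\Theta(\log n/n)$. W.h.p.\ the following holds in $G=G_{n,p}$ for every nonempty $U\subseteq[n]$ and every set $M$ of at most $n/\log n$ disjoint pairs from $U$, which need not be edges. If each vertex of $U$ has at least $\delta\log n$ neighbors in $U\setminus V(M)$, then $G[U]\cup M$ has a Hamilton cycle that uses every pair of $M$.
\end{lemma}

The proof is in Section \ref{pham}.

For the second lemma we adopt the setting of Theorem \ref{th3}, with $k=|I|$. A reader interested only in Theorem \ref{th1} can take $I=[r]$, $k=r$ and $\alpha_I=1$. Adding edges can only enlarge the profile, so we may assume that
\begin{equation}\label{defp}
p=\frac{\log n+k\log\log n+\omega}{\alpha_In},\qquad \omega\le\log\log n.
\end{equation}
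We may also assume that $\beta\le1$. Fix disjoint sets $W_1,\ldots,W_r\subseteq[n]$, each of size $\lfloor\beta n/(2r)\rfloor$, and put $\delta=\alpha_{\min}\beta/(10r)$. An \emph{$i$-neighbor} of $v$ is a vertex joined to $v$ by an edge of color $i$. A \emph{cherry} is a monochromatic path with two edges. Its middle vertex is its \emph{center} and its ends are its \emph{leaves}.

\begin{lemma}\label{cherry}
W.h.p.\ $\gnpa$ contains a family of vertex-disjoint cherries, with colors in $I$, whose vertex set $Z$ satisfies the following.
\begin{enumerate}[(a)]
\item $|Z|\le n/\log n$.
\item For each $i\in[r]$, every vertex of $[n]$ other than the centers has at least $\delta\log n$ $i$-neighbors in $W_i\setminus Z$.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{pcherry}.

\section{Proof of Theorem \ref{th1}}\label{pth1}
The edges of color $i$ form a graph $G_i$ distributed as $G_{n,\alpha_ip}$. So w.h.p.\ the conclusion of Lemma \ref{ham} holds for each of $G_1,\ldots,G_r$, and the conclusion of Lemma \ref{cherry} holds as well. We fix such an outcome, and the rest of the argument is deterministic. Steps 1 and 2 do not involve $\mm$ and are valid for every $I$.

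\subsection{Step 1: Reserving a set for each color}
Let $Z_i$ be the vertex set of the cherries of color $i$ in our family, and put
\[
A_i=Z_i\cup(W_i\setminus Z),\qquad A=A_1\cup\cdots\cup A_r.
\]
The sets $A_i$ are disjoint, $A=Z\cup W_1\cup\cdots\cup W_r$, and
\begin{equation}\label{sizeA}
|A|\le\beta n/2+n/\log n\le 2\beta n/3.
\end{equation}

\subsection{Step 2: Spanning paths with prescribed ends}
\begin{lemma}\label{path}
Let $i\in[r]$, let $X\subseteq[n]\setminus(Z\cup W_i)$ and let $x,y\in X$. Then $G_i$ contains a path from $x$ to $y$ with vertex set $A_i\cup X$. When $x=y$, we mean a cycle with this vertex set.
\end{lemma}

\begin{proof}
Let $U$ be $A_i\cup X$ with the centers removed. Let $M$ consist of the pair of leaves of each cherry of color $i$, together with $\set{x,y}$ if $x\ne y$. These pairs are disjoint, and there are at most $|Z|/3+1\le n/\log n$ of them. Since $W_i\setminus Z\subseteq U\setminus V(M)$, Lemma \ref{cherry}(b) supplies the degree condition of Lemma \ref{ham} in $G_i$. Hence $G_i[U]\cup M$ has a Hamilton cycle through $M$. Replace each pair of leaves by its cherry, and delete the pair $\set{x,y}$ if $x\neq y$.
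\end{proof}

\subsection{Step 3: Sharing out the other vertices}
Let $\mm\in\MM$ have $m_i\ge\beta n$ for all $i$. By \eqref{sizeA}, we can partition $[n]\setminus A$ into nonempty sets $X_1,\ldots,X_r$ with $|X_i|=m_i-|A_i|$. Choose $x_i\in X_i$ and put $x_{r+1}=x_1$. Lemma \ref{path} gives a path $P_i$ of color $i$ from $x_i$ to $x_{i+1}$ with vertex set $A_i\cup X_i\cup\set{x_{i+1}}$. This path has $m_i$ edges, and $P_1P_2\cdots P_r$ is the required Hamilton cycle. \qed

\section{Proof of Theorems \ref{th2} and \ref{th3}}\label{pth23}
We begin with Theorem \ref{th3}, keeping Steps 1 and 2. A color outside $I$ has no cherries, so a path of that color can be cut to any length we like, and its unused vertices can be left to later colors.

Let $\mm\in\MM$ have $m_i\ge\beta n$ for $i\in I$. After a cyclic relabeling of the colors, we may assume that $r\in I$. We construct paths $Q_i=P_1\cdots P_{i-1}$ for $i=1,\ldots,r$, where $P_j$ has $m_j$ edges of color $j$, such that
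\begin{quote}
$Q_i$ contains $Z_1\cup\cdots\cup Z_{i-1}$ and avoids $A_i\cup\cdots\cup A_r$, and its ends $x_1$ and $x_i$ lie outside $Z$.
\end{quote}
For $Q_1$, take any single vertex $x_1\notin A$. Given $Q_i$, let $Y_i$ be the set of vertices outside $V(Q_i)\cup A_i\cup\cdots\cup A_r$. Then $Y_i\cup\set{x_1,x_i}$ is disjoint from $Z\cup W_i$.

Suppose that $i<r$. Since $m_r\ge\beta n$, inequality \eqref{sizeA} gives
\[
|Y_i|\ge m_i+m_r-1-|A|>m_i.
\]
Choose $Y\subseteq Y_i$ of size $\max\set{m_i-|A_i|,1}$, and choose $y\in Y$. Lemma \ref{path} gives a path of color $i$ from $x_i$ to $y$ with vertex set $A_i\cup Y\cup\set{x_i}$. It has at least $m_i$ edges. Let $P_i$ be its initial segment with $m_i$ edges, ending at $x_{i+1}$. If $i\in I$, then $m_i>|A_i|$, so $P_i$ is the whole path; it contains $Z_i$ and ends at $y\notin Z$. If $i\notin I$, then $Z_i=\emptyset$ and the whole path avoids $Z$. In both cases $Q_{i+1}=Q_iP_i$ has the required properties.

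Finally, apply Lemma \ref{path} with color $r$ and $X=Y_r\cup\set{x_r,x_1}$. It gives a segment $P_r$ from $x_r$ to $x_1$ through all the remaining vertices. This closes a Hamilton cycle, so $P_r$ has $m_r$ edges, and Theorem \ref{th3} is proved.

For Theorem \ref{th2}, apply Theorem \ref{th3} with $\beta=1/r$ to each of the $r$ sets $I=\set{j}$. Every $\mm\in\MM$ has an entry $m_j\ge n/r$, so it is covered by one of these applications. \qed

\section{Structural lemmas}\label{struct}
We first recall P\'osa's lemma. If $P=v_0v_1\cdots v_h$ is a path and $v_jv_h$ is an edge with $j\le h-2$, then $v_0\cdots v_jv_hv_{h-1}\cdots v_{j+1}$ is a \emph{rotation} of $P$ fixing $v_0$. Let $\END$ be the set of last vertices of the paths obtainable from $P$ by zero or more such rotations. The lemma (\cite{Posa}; see \cite{K} for a short proof) states that if $P$ is a longest path of the graph, then
\begin{equation}\label{posa}
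|N(\END)|<2|\END|.
\end{equation}

Call a graph $\Gamma$ an \emph{$m$-expander} if $|N(S)|\ge2|S|$ whenever $|S|\le m$. Call a non-edge $e$ a \emph{booster} of $\Gamma$ if $\Gamma+e$ is Hamiltonian, or has a path longer than every path of $\Gamma$, or has fewer components than $\Gamma$. The following consequence of \eqref{posa} is standard.

\begin{lemma}\label{boost}
For $m\ge1$, a non-Hamiltonian $m$-expander has at least $m^2/2$ boosters.
\end{lemma}

\begin{proof}
Every component has more than $m$ vertices. If there are two components, then all the pairs joining them are boosters. So suppose that the graph is connected. By \eqref{posa}, more than $m$ vertices $y$ are ends of longest paths. By \eqref{posa} with $y$ fixed, each such $y$ is joined by longest paths to more than $m$ vertices $z$. The pair $yz$ closes such a path into a cycle, which is either a Hamilton cycle or, by connectivity, can be opened into a longer path. So $yz$ is a non-edge and a booster. Each pair is counted at most twice.
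\end{proof}

\subsection{Proof of Lemma \ref{ham}}\label{pham}
Write $G=G'\cup R$, where $G'=G_{n,p'}$ and $R=G_{n,q}$ are independent, $q=\sqrt{\log n}/n$ and $1-p=(1-p')(1-q)$. Put $d=(\delta\log n)/16$, and choose a constant $\eps>0$ so small that $4e\eps np/d\le e^{-32/\delta}$. The following hold w.h.p.
\begin{enumerate}[{\bf H1}]
\item $R$ has maximum degree at most $8d$.
\item Every set of $s$ vertices, $1\le s\le4\eps n$, spans fewer than $ds$ edges of $G'$.
\end{enumerate}
Indeed, by \eqref{chernoff}, their failure probabilities are at most
\[
n\left(\frac{enq}{8d}\right)^{8d}=o(1)\qquad\text{and}\qquad\sum_{1\le s\le4\eps n}n^s\left(\frac{esp}{d}\right)^{ds}\le\sum_{s\ge1}n^{-s}=o(1).
\]

Given $(U,M)$ and a graph $J$ on $[n]$, form $J^*$ from $J[U]$ by adding, for each pair in $M$, a new vertex adjacent to just the two vertices of that pair. A Hamilton cycle of $G^*$ must use both edges at every new vertex, so it gives the cycle we want. We show that $(G')^*$ is an expander, and then that $R$ makes every such expander Hamiltonian.

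\paragraph{Expansion.}
Assume {\bf H1} and {\bf H2}, and let $(U,M)$ satisfy the hypothesis of the lemma. By {\bf H1}, each vertex of $U$ has at least $8d$ $G'$-neighbors in $U\setminus V(M)$. Let $S$ be a set of at most $\eps n$ vertices of $(G')^*$, and put $S_0=S\cap U$ and $S_1=S\setminus U$. Let $T$ be the set of vertices of $U\setminus V(M)$ that have a $G'$-neighbor in $S_0$. The set $S_0\cup T$ spans at least $4d|S_0|$ edges of $G'$, so {\bf H2} forces $|T|\ge3|S_0|$. Also, $S_1$ has exactly $2|S_1|$ neighbors, which lie in $V(M)$ and hence outside $T$. Every vertex of $T\cup N(S_1)$ belongs to $S_0$ or to $N(S)$. Therefore
\[
|N(S)|\ge3|S_0|+2|S_1|-|S_0|=2|S|,
\]
and $(G')^*$ is an $\eps n$-expander.

\paragraph{Boosters.}
Condition on $G'$, and fix any $(U,M)$ with $|M|\le n/\log n$ for which $(G')^*$ is an $\eps n$-expander. Suppose that $G^*$ is not Hamiltonian. Choose a longest path of $G^*$ and a spanning tree of each of its components, and let $F$ be the set of edges of $R$ that they use. Then $|F|\le2|V(G^*)|\le3n$. The graph $\Gamma=(G'\cup F)^*$ is a non-Hamiltonian $\eps n$-expander. It is a spanning subgraph of $G^*$ with the same components and the same longest path length, so none of its boosters is an edge of $G^*$.

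Only $o(n^2)$ pairs contain a new vertex. So, by Lemma \ref{boost}, at least $\eps^2n^2/3$ boosters of $\Gamma$ lie inside $U$. These pairs are determined by $F$ and are not in $F$. Thus $R$ contains $F$ and misses $\eps^2n^2/3$ other specified pairs. Summing over the possible sets $F$, we get
\begin{align*}
\Prob(G^*\text{ is not Hamiltonian}\mid G')&\le\sum_{j\le3n}\frac{(n^2q)^j}{j!}\,(1-q)^{\eps^2n^2/3}\\
&\le e^n(nq)^{3n}e^{-\eps^2n^2q/3}=e^{-\Omega(n\sqrt{\log n})}.
\end{align*}
There are at most $2^nn^{2n/\log n}=e^{O(n)}$ choices of $(U,M)$, and a union bound completes the proof. \qed

\subsection{Proof of Lemma \ref{cherry}}\label{pcherry}
Call a vertex \emph{bad} if, for some $i\in[r]$, it has fewer than $2\delta\log n$ $i$-neighbors in $W_i$. The bad vertices will be the centers. Let $t(v)$ be the number of bad vertices other than $v$ within distance two of $v$. Let $d_I(v)$ be the number of edges at $v$ with a color in $I$, and put $L=\lceil4/\delta\rceil$. We claim that the following hold w.h.p.
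\begin{enumerate}[{\bf C1}]
\item There are at most $n/(3\log n)$ bad vertices.
\item $t(v)<L$ for every $v$.
\item $d_I(v)\ge k+1+3t(v)$ for every $v$.
\end{enumerate}

We use two estimates for a fixed vertex $v$. Both remain valid if we ignore the edges from $v$ to a fixed set of $O(1)$ vertices. The number of $i$-neighbors of $v$ in $W_i$ is binomial with mean at least $(5-o(1))\delta\log n\ge4\delta\log n$, so \eqref{chernoff} gives
\begin{equation}\label{pbad}
\Prob(v\text{ is bad})\le rn^{-\delta/2}.
\end{equation}
Also, $d_I(v)$ has distribution $\Bin(n-O(1),\alpha_Ip)$. So for any fixed integer $K\ge0$, \eqref{defp} gives
\begin{equation}\label{plow}
\Prob(d_I(v)\le K)=O\left(e^{-\alpha_Inp}\log^Kn\right)=O\left(e^{-\omega}n^{-1}\log^{K-k}n\right).
\end{equation}
Now {\bf C1} follows from \eqref{pbad} and Markov's inequality. Taking $K=k$ in \eqref{plow} shows that w.h.p.\ $d_I(v)\ge k+1$ for every $v$.

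Fix an integer $\ell\ge1$. If $t(v)\ge\ell$, then the graph contains a tree on at most $2\ell+1$ vertices that includes $v$ and $\ell$ other marked vertices, all of them bad. Disregarding badness, the expected number of such marked trees is $O((np)^{2\ell})=n^{o(1)}$. Condition on the presence of one tree, and ignore all edges inside its vertex set. This can only lower degrees, and the remaining colored edges at different vertices of the tree are independent. So we may multiply the bounds \eqref{pbad} and \eqref{plow}. The cases $\ell=L$ and $\ell=1$ give
\begin{align*}
\Prob(t(v)\ge L)&\le n^{-L\delta/2+o(1)}=o(1/n),\\
\Prob(t(v)\ge1\text{ and }d_I(v)\le k+3L)&\le n^{-\delta/2-1+o(1)}=o(1/n).
\end{align*}
A union bound over $v$ proves {\bf C2}, and shows that w.h.p.\ $d_I(v)>k+3L$ whenever $t(v)\ge1$. Together with $d_I(v)\ge k+1$, this proves {\bf C3}.

We now give each bad vertex $v$ in turn a cherry with center $v$ and with leaves that are not bad. A neighbor of $v$ is unavailable as a leaf if it is bad or is a leaf of an earlier cherry. Each bad vertex counted by $t(v)$ accounts for at most three such neighbors, namely itself and its leaves, and there are no others. By {\bf C3}, at least $k+1$ edges with colors in $I$ join $v$ to available vertices. Two of these edges have the same color, and they form the cherry of $v$.

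Part (a) follows from {\bf C1}. A vertex $v$ that is not a center is not bad. By the same count and {\bf C2}, it has at most $3t(v)<3L$ neighbors in $Z$. So for each $i$ it has at least $2\delta\log n-3L\ge\delta\log n$ $i$-neighbors in $W_i\setminus Z$, which is part (b). \qed

\section{Concluding remarks}
The authors of \cite{CFH} ask what the profile looks like when $p$ lies between the Hamiltonicity threshold and the threshold of Theorem \ref{th2}. Theorem \ref{th3} gives a partial answer. If $p=c\log n/n$ with $c$ constant, then w.h.p.\ the profile contains every $\mm\in\MM$ for which
\[
\sum_{i:\,m_i\ge\beta n}\alpha_i>1/c.
\]
For the other vectors, entries of size $o(n)$ may matter, since the corresponding segments can pick up vertices that the long segments cannot reach. We have not determined the profile there.

\begin{thebibliography}{99}

\bibitem{AF} M. Anastos and A. Frieze, Pattern colored Hamilton cycles in random graphs, \emph{SIAM J. Discrete Math.} 33 (2019), 528--545.

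\bibitem{CFH} D. Chakraborti, A. Frieze and M. Hasabnis, Colorful Hamilton cycles in random graphs, arXiv:2103.03916.

\bibitem{CH} D. Chakraborti and M. Hasabnis, The threshold for the full perfect matching color profile in a random coloring of random graphs, arXiv:1910.07674.

\bibitem{CCIW} Y. Chen, Y. Chen, S. Im and Y. Wang, Hitting time for Hamilton cycles in pseudorandom graphs, arXiv:2603.05269.

\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.

\bibitem{EFK} L. Espig, A. Frieze and M. Krivelevich, Elegantly colored paths and cycles in edge colored random graphs, \emph{SIAM J. Discrete Math.} 32 (2018), 1585--1618.

\bibitem{FF} T. Fenner and A. Frieze, On the existence of Hamiltonian cycles in a class of random graphs, \emph{Discrete Math.} 45 (1983), 301--305.

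\bibitem{FK} A. Ferber and M. Krivelevich, Rainbow Hamilton cycles in random graphs and hypergraphs, arXiv:1506.02929.

\bibitem{FM} A. Frieze, A note on randomly colored matchings in random graphs, in \emph{Discrete Mathematics and Applications}, Springer Optimization and Its Applications 165, 2020.

\bibitem{FL} A. Frieze and P.-S. Loh, Rainbow Hamilton cycles in random graphs, \emph{Random Structures Algorithms} 44 (2014), 328--354.

\bibitem{FP} A. Frieze and W. Pegden, Sequentially constrained Hamilton cycles in random graphs, arXiv:2305.00880.

\bibitem{GKM} L. Gishboliner, M. Krivelevich and P. Michaeli, Colour-biased Hamilton cycles in random graphs, arXiv:2007.12111.

\bibitem{K} M. Krivelevich, Long paths and Hamiltonicity in random graphs, arXiv:1507.00205.

\bibitem{LS} C. Lee and B. Sudakov, Dirac's theorem for random graphs, arXiv:1108.2502.

\bibitem{Posa} L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

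\end{thebibliography}

\end{document}
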